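\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title[Stable blowup for an exponential system]{A short proof of stable blowup for a reaction-diffusion system with exponential nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
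For the parabolic system
$$\partial_t u=\Delta u+e^{pv},\qquad \partial_t v=\mu\Delta v+e^{qu},\qquad p,q,\mu>0,$$
in $\RN$, Ghoul, Nguyen and Zaag constructed a stable solution that blows up at a single point with an explicit profile. We give a short, self-contained proof of their theorem in every dimension. One pair of explicit barriers controls the solution outside a backward parabola. Inside the parabola, an explicit invariant density of the linearized operator reduces the dynamics to a Riccati equation. The argument gives existence and stability together, for explicit initial data, with a better rate of convergence to the profile.
\end{abstract}

\maketitle

\section{Introduction.}

The subject of this paper is finite time blowup for the system
\begin{equation}\label{PS}
\partial_t u=\Delta u+e^{pv},\qquad \partial_t v=\mu\Delta v+e^{qu},\qquad (u,v)(\cdot,0)=(u_0,v_0),
\end{equation}
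where $x\in\RN$, $N\ge1$ and $p,q,\mu>0$. We give a new proof of the main theorem of Ghoul, Nguyen and Zaag \cite{GNZ}.

\subsection{Motivation for the expert reader.}
The proof in \cite{GNZ} works with $e^{qu}$ and $e^{pv}$, which creates singular gradient terms, and it linearizes around a time-dependent profile, which creates a potential. It must then follow a large number of eigenmodes, and estimate the solution and its gradient in three regions. Two observations remove these steps.

\smallskip
\noindent$\bullet$ \emph{The system is cooperative.} Pairs of functions can therefore be compared, whatever $\mu$ is. A single computation with barriers controls $(u,v)$ in the whole region $|x-a|\ge R\sqrt{T-t}$, where $(a,T)$ is the singularity. The profile, single point blowup and the final profile can all be read off from these barriers.

\smallskip
\noindent$\bullet$ \emph{The adjoint of the operator linearized at the constant solution has an explicit positive eigenfunction.} Its derivatives give the projections on the nonnegative modes in closed form. No other mode needs to be computed.

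\subsection{Earlier work and statement of the results.}
Stable blowup with a prescribed profile was obtained by Bressan \cite{Br90,Br92} for $\partial_tu=\Delta u+e^u$. For power nonlinearities, see Bricmont and Kupiainen \cite{BK} and Merle and Zaag \cite{MZ}. Systems with unequal diffusivities were treated in \cite{GNZp} for powers and in \cite{GNZ} for \eqref{PS}. Before that, Souplet and Tayachi \cite{ST} had proved single point blowup for classes of radially decreasing solutions of exponential systems.

Other approaches exist for single equations. Souplet \cite{So} derives sharp upper estimates for radially decreasing solutions of $\partial_tu=\Delta u+e^u$ from the maximum principle. Hou, Nguyen and Wang \cite{HNW} (see also \cite{CHNW}) replace the spectral and topological arguments by modulation and singularly weighted Sobolev estimates of high order. For \eqref{PS}, we know of no earlier proof of the next theorem other than that of \cite{GNZ}. Set
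$$b=\frac1{2(\mu+1)},\qquad p\Phi^*(z)=q\Psi^*(z)=\frac1{1+b|z|^2},$$
and fix any $\nu\in[\frac12,1)$.

\begin{theorem}[Existence and profile]\label{th1}
Let $a\in\RN$. There are $T\in(0,1)$ and a classical solution $(u,v)$ of \eqref{PS} on $\RN\times[0,T)$ with the following properties.

\noindent$(i)$ Both $e^{qu}$ and $e^{pv}$ blow up at time $T$ at the point $a$, and at no other point.

\noindent$(ii)$ For all $t\in[0,T)$, with $z=(x-a)/\sqrt{(T-t)|\ln(T-t)|}$,
\begin{equation}\label{profile}
\big\|(T-t)e^{qu}-\Phi^*(z)\big\|_{L^\infty(\RN)}+\big\|(T-t)e^{pv}-\Psi^*(z)\big\|_{L^\infty(\RN)}\le\frac C{|\ln(T-t)|^{\nu}}.
\end{equation}

\noindent$(iii)$ As $t\to T$, $(u,v)(t)$ converges in $C^2_{loc}(\RN\setminus\{a\})$ to a pair $(u^*,v^*)$. As $r=|x-a|\to0$,
$$u^*(x)=\frac1q\ln\Big(\frac{2|\ln r|}{bp\,r^2}\Big)+O(|\ln r|^{-\nu}),\qquad
v^*(x)=\frac1p\ln\Big(\frac{2|\ln r|}{bq\,r^2}\Big)+O(|\ln r|^{-\nu}).$$
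\end{theorem}

\begin{remark}
The case $\nu=\frac12$ contains \cite[Theorem 1.1]{GNZ}. Part $(iii)$ is stated there as an equivalence, with $2b$ in place of $2/b$. A constant inside the logarithm does not affect the equivalence, so that statement follows from ours.
\end{remark}

Throughout the paper, $\{i,j\}=\{1,2\}$ and
$$U_1=qu+\ln p,\qquad U_2=pv+\ln q,\qquad \mu_1=1,\qquad\mu_2=\mu,\qquad c_i=2Nb\mu_j.$$
In these unknowns, \eqref{PS} reads
\begin{equation}\label{sysU}
\partial_tU_i=\mu_i\Delta U_i+e^{U_j}.
\end{equation}
As in \cite{GNZ}, we take data for which $V_i=U_i+\ln(1+|x|^2)$ is bounded. The system for $V$ has a locally Lipschitz nonlinearity on $L^\infty$, so the usual contraction argument gives a unique maximal mild solution on some interval $[0,T_{\max})$. It is smooth for $t>0$, attains its data almost everywhere, and depends continuously on them in $L^\infty$. If $T_{\max}<\infty$, then $V$ is unbounded.

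\begin{theorem}[An explicit open set of data, and stability]\label{th2}
For $s_0>0$, let $\Vc_0$ be the set of initial data such that
\begin{equation}\label{data}
\Big\|U_i(\cdot,0)+\ln\Big(\frac12+\frac{b|x|^2}{s_0}\Big)-\frac{c_i}{s_0}\Big\|_{L^\infty(\RN)}<\frac1{s_0^2},\qquad i=1,2.
\end{equation}
If $s_0$ is large enough, every solution with data in $\Vc_0$ satisfies $(i)$--$(iii)$ for some $T\in(0,1)$ and $a\in\RN$. Moreover, $(T,a)$ is continuous on $\Vc_0$ for the $L^\infty$ distance.
\end{theorem}

Theorem \ref{th1} follows by taking the center of the ball $\Vc_0$ as initial data and translating. Since $\Vc_0$ is open, the stability theorem of \cite{GNZ} follows for this solution as well.

\subsection{Strategy of the proof.}
We work in similarity variables $(y,s)$ and fix exponents
\begin{equation}\label{expo}
\tfrac32\le1+\nu<\gamma<\beta<2,\qquad \kappa=\gamma-\nu\in(1,\tfrac32).
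\end{equation}
Suppose that the solution is within $s^{-\gamma}$ of its expected behavior on a fixed ball $|y|\le R$.

\smallskip
\noindent\emph{(i) The outer region.} The barriers extend this bound to all $y$, with a polynomial weight.

\noindent\emph{(ii) The inner region.} As long as the $N+1$ growing modes are at most $s^{-\beta}$, Duhamel's formula improves $s^{-\gamma}$ to $Cs^{-\beta}$. This step loses powers of $|y|$, which is harmless because its result is only used for $|y|\le R$.

\noindent\emph{(iii) The growing modes.} Brouwer's theorem selects $(T,a)$ so that these modes stay small.

\smallskip
Several ideas are borrowed. The scheme of a shrinking set with a topological argument comes from \cite{Br90,Br92,BK,MZ}, and the use of $(T,a)$ as parameters from the stability proof in \cite{MZ}. Combining an inner spectral analysis with sub- and supersolutions is classical for scalar equations; see \cite{Br92,HV}. Decay is obtained by differentiating Mehler's formula, as in \cite{BK}. The Riccati equation for the neutral modes goes back to \cite{FK,FL}. The eigenfunctions and the constants $b$ and $c_i$ are those of \cite{GNZ}. What we add is the barriers of Lemma \ref{outer}, the treatment of the linearized system through the density \eqref{rho}, and the way they are combined.

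Section \ref{s2} contains the linear analysis. Section \ref{s3} proves Theorem \ref{th2} assuming Proposition \ref{redu}, which is proved in Section \ref{s4}.

\section{The linearized operator and a formal derivation of the profile.}\label{s2}

Given a solution $U$ of \eqref{sysU} and any $T>0$ and $a\in\RN$, set
\begin{equation}\label{sim}
y=\frac{x-a}{\sqrt{T-t}},\qquad s=s_0+\ln\frac T{T-t},\qquad w_i(y,s)=U_i(x,t)+\ln(T-t).
\end{equation}
The pair $w$ is defined as long as $t<\min(T,T_{\max})$. It solves $\partial_sw=\Ac w+\Nc$, where
$$(\Ac f)_i=\Lc_if_i+f_j,\qquad \Lc_i=\mu_i\Delta-\tfrac12y\cdot\nabla,\qquad \Nc_i=e^{w_j}-1-w_j.$$
For a pair $f$ we write $|f|=\max_i|f_i|$ and $\|f\|_n=\|(1+|y|)^{-n}f\|_{L^\infty}$. The notation $f=O_y(\varepsilon)$ means that $\|f\|_n\le C\varepsilon$ for some absolute constant $n$, whereas $O(\varepsilon)$ is uniform in $y$. Except in Section \ref{concl}, the constants $C$ depend only on $N$, $\mu$, the exponents \eqref{expo} and the indices $k,n$ below.

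\subsection{Spectral properties of the linearized operator.}
Let $G_\eta=(4\pi\eta)^{-N/2}e^{-|y|^2/4\eta}$, and define
\begin{equation}\label{rho}
\rho_i=\int_0^1\lambda\,G_{\lambda\mu_i+(1-\lambda)\mu_j}\,d\lambda,\qquad
\ell_k(f)=(-1)^k\sum_{i=1}^2\int_{\RN}f_i\,\nabla^k\rho_i\,dy\quad(k=0,1,2).
\end{equation}
Thus $\ell_0(f)$ is a number, $\ell_1(f)$ a vector and $\ell_2(f)$ a symmetric matrix. We have $|\ell_k(f)|\le C\|f\|_n$, and $\ell_k(f)=\ell_0(\nabla^kf)$ if $f$ is smooth with derivatives of polynomial growth. The functions $\rho_i$ are positive and even, and
\begin{equation}\label{mom}
\int\rho_i\,dy=\frac12,\qquad\int y\otimes y\,(\rho_1+\rho_2)\,dy=(1+\mu)I.
\end{equation}
Let $\one=(1,1)$. For a symmetric matrix $Q$, define the pair $h[Q]$ by
$$h[Q]_i=y\cdot Qy-2\mu_j\tr Q,\qquad\text{and put}\quad h=h[I].$$

\begin{lemma}[The nonnegative modes]\label{modes}
We have $\ell_k(\Ac f)=(1-\frac k2)\ell_k(f)$, and
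$$\Pi f=\big(\ell_0(f)+\ell_1(f)\cdot y\big)\one+h\big[\tfrac12\ell_2(f)\big]$$
defines a projection that commutes with $\Ac$ and satisfies $\ell_k(\Pi f)=\ell_k(f)$. Moreover, $\Ac h[Q]=0$, $\Pi h[Q]=h[Q]$, and
\begin{equation}\label{quad}
\tfrac12\ell_2(g)=Q^2/b\qquad\text{if}\quad g_i=\tfrac12h[Q]_j^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\lambda\mu_i+(1-\lambda)\mu_j$. Since $\frac12yG_\eta=-\eta\nabla G_\eta$ and $\Delta G_\eta=\partial_\eta G_\eta$, the formal adjoint of $\Lc_i$ satisfies $\Lc_i^*G_\eta=(\mu_i-\eta)\Delta G_\eta=(1-\lambda)\partial_\lambda G_\eta$. Hence
$$\Lc_i^*\rho_i=\int_0^1\lambda(1-\lambda)\,\partial_\lambda G_\eta\,d\lambda=\int_0^1\big(\lambda-(1-\lambda)\big)G_\eta\,d\lambda=\rho_i-\rho_j.$$
This says that $\ell_0(\Ac f)=\ell_0(f)$. The cases $k=1,2$ follow from $\nabla^k\Ac=(\Ac-\frac k2)\nabla^k$.

The pairs $\one$, $(e\cdot y)\one$ with $e\in\RN$, and $h[Q]$ are eigenfunctions of $\Ac$ for the eigenvalues $1$, $\frac12$ and $0$. By \eqref{mom} and parity, $(\ell_0,\ell_1,\ell_2)$ maps them to $(1,0,0)$, $(0,e,0)$ and $(0,0,2Q)$. This proves the claims about $\Pi$.

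Finally, $\nabla^2g_i=4\,Qy\otimes Qy+2h[Q]_j\,Q$. By \eqref{mom}, the first term contributes $4(1+\mu)Q^2=2Q^2/b$ to $\ell_2(g)$, and the second contributes $0$.
\end{proof}

\begin{remark}
The operator $\Ac-1$ generates an Ornstein--Uhlenbeck process whose diffusivity switches at random between $1$ and $\mu$ (see \cite{Gu} for such processes), and $(\rho_1,\rho_2)$ is its invariant density. Formula \eqref{rho} is suggested by the classical beta law for linear relaxation driven by two-state noise \cite{HL}.
\end{remark}

\begin{lemma}[Decay of the remaining modes]\label{decay}
For $\tau>0$, $k\ge0$ and $n\ge2$,
\begin{align}
\|\nabla^ke^{\tau\Ac}f\|_n&\le Ce^\tau(e^\tau-1)^{-k/2}\|f\|_n,\label{smooth}\\
\|e^{\tau\Ac}(1-\Pi)f\|_{n+3}&\le Ce^{-\tau/2}\|f\|_n.\label{gap}
\end{align}
\end{lemma}

\begin{proof}
Put $K_{\eta,\tau}\psi(y)=(G_\eta*\psi)(e^{-\tau/2}y)$. Mehler's formula states that $e^{\tau\Lc_i}=K_{\mu_i(1-e^{-\tau}),\tau}$, and we have $K_{\eta',\tau'}K_{\eta,\tau}=K_{\eta+e^{-\tau}\eta',\tau+\tau'}$. Expand $e^{\tau\Ac}f$ in a series by iterating Duhamel's formula in the coupling term $f_j$. Each component of the $m$-th term is an integral, over a simplex of volume $\tau^m/m!$, of functions $K_{\eta,\tau}f_1$ or $K_{\eta,\tau}f_2$ with $\eta/(1-e^{-\tau})$ between $1$ and $\mu$. For such $\eta$,
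$$\|\nabla^kK_{\eta,\tau}\psi\|_n\le Ce^{-k\tau/2}(1-e^{-\tau})^{-k/2}\|\psi\|_n.$$
Summing over $m$ gives \eqref{smooth}, and hence \eqref{gap} for $\tau\le1$.

Now let $\tau\ge1$, $\|f\|_n\le1$ and $g=e^{\tau\Ac}(1-\Pi)f$. We prove that
$$\|\nabla^kg\|_{n+3-k}\le Ce^{-\tau/2}\qquad\text{for }k=3,2,1,0.$$
For $k=3$ this is \eqref{smooth}, which also gives $|\nabla^4g(0,\tau)|\le Ce^{-\tau/2}$. Let $k\le2$ and assume the bounds for the higher derivatives. The difference $D=\nabla^k(g_1-g_2)(0,\tau)$ is $O(1)$ at $\tau=1$ and satisfies
$$D'+\big(1+\tfrac k2\big)D=\Delta\nabla^k(\mu_1g_1-\mu_2g_2)(0,\tau)=O(e^{-\tau/2}).$$
So $D=O(e^{-\tau/2})$. Together with the bound on $\nabla^{k+1}g$, this gives
$$|\nabla^kg_i(y,\tau)-\nabla^kg_1(0,\tau)|\le Ce^{-\tau/2}(1+|y|)^{n+3-k},\qquad i=1,2.$$
Integrate against $\rho_i$ and sum over $i$. Since $\ell_0(\nabla^kg)=0$ by Lemma \ref{modes}, we find $\nabla^kg_1(0,\tau)=O(e^{-\tau/2})$, and the induction step follows.
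\end{proof}

We shall use Duhamel's formula
\begin{equation}\label{duh}
w(s)=e^{(s-s_0)\Ac}w(s_0)+\int_{s_0}^se^{(s-s')\Ac}\Nc(s')\,ds',
\end{equation}
which holds because $w$ and $\Nc$ grow at most logarithmically in $y$. It shows that $\ell_k(w)$ is $C^1$ up to $s=s_0$, with
\begin{equation}\label{ode}
\frac d{ds}\ell_k(w)=\Big(1-\frac k2\Big)\ell_k(w)+\ell_k(\Nc),\qquad k=0,1,2.
\end{equation}

\subsection{A formal derivation.}
This paragraph only motivates the definitions that follow. If $w\approx h[Q(s)]$, then \eqref{quad} and \eqref{ode} give $Q'\approx Q^2/b$, which is solved by $Q=-\frac bsI$. So we expect $w\approx-\frac bsh$ for bounded $y$. For large $|y|$ diffusion should be negligible, so that $U_i\approx-\ln(T-t+X(x))$ for some function $X$. The two expressions match if $X\approx b|x-a|^2/(2|\ln|x-a||)$.

\section{Proof of the theorems, assuming the reduction.}\label{s3}

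The radius $R\ge3$ will be fixed in Lemma \ref{outer}. After that, $s_0\ge R^2$ is taken large. All the statements below are understood for such $R$ and $s_0$.

\subsection{The shrinking set and its properties.}
For $|y|\ge R$, define
\begin{equation}\label{L}
L=s_0+\ln\Big(1+\frac T{|x-a|^2}\Big)=s+\ln\big(e^{s_0-s}+|y|^{-2}\big).
\end{equation}
Note that $L$ does not depend on time in the original variables. Put
$$\varphi_i=-\ln\Big(1+\frac{b|y|^2}L\Big)+\frac{c_i}L,\qquad Z=\frac{|y|^2}{1+b|y|^2/L},\qquad B=L^{-\gamma}Z^\kappa.$$

\begin{definition}[Shrinking set]
We say that $w(s)\in\Sc(s)$ if
\begin{align}
\big|w+\tfrac bsh\big|&\le s^{-\gamma}&&\text{for }|y|\le R,\label{S1}\\
|w-\varphi|&\le B&&\text{for }|y|\ge R.\label{S2}
\end{align}
\end{definition}

\begin{lemma}[Properties of $\Sc(s)$]
For $|y|\ge R$,
\begin{gather}
s_0\le L\le s+1,\qquad|L-s|\le2\ln|y|,\qquad Z\ge\tfrac12R^2,\qquad L^{-\gamma}Z\le B\le CL^{-\nu},\label{el}\\
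\big|\varphi+\tfrac bsh\big|\le Cs^{-2}|y|^6,\qquad B\le s^{-\gamma}|y|^6.\label{match}
\end{gather}
Consequently, if $w(s)\in\Sc(s)$, then
\begin{equation}\label{crude}
w=-\tfrac bsh+O_y(s^{-\gamma}),\qquad \Nc_i=\tfrac12w_j^2+O_y(s^{-3})=O_y(s^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{el} follow from \eqref{L} and $1/Z=|y|^{-2}+b/L$. They give $s/L\le1+\ln|y|\le|y|$ and $|\frac1s-\frac1L|\le2|y|^2s^{-2}$. Then \eqref{match} follows from $Z\le|y|^2$ and
$$\varphi_i+\frac bsh_i=\Big[\frac{b|y|^2}L-\ln\Big(1+\frac{b|y|^2}L\Big)\Big]+b\Big(\frac1s-\frac1L\Big)h_i.$$
If $w(s)\in\Sc(s)$, then \eqref{match} gives the first part of \eqref{crude}, so $w=O_y(1/s)$. Also $w_j\le1$, so $|\Nc_i-\frac12w_j^2|\le C|w_j|^3$.
\end{proof}

\subsection{The initial data in similarity variables.}
Fix a solution $U$ with data in $\Vc_0$. Let $\Dc$ be the closed unit ball of $\mathbb R\times\RN$. For $d=(d_0,d_1)\in\Dc$, define $T$ and $a$ by
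\begin{equation}\label{Ta}
\frac1{2T}=1-2s_0^{-\beta}d_0,\qquad \frac a{\sqrt T}=-\frac{s_0^{1-\beta}}b\,d_1.
\end{equation}
Then $T\in[\frac14,\frac34]$. Let $w$ be given by \eqref{sim}, and denote its growing modes by
$$\theta(s)=\big(\ell_0(w(s)),\ell_1(w(s))\big)\in\mathbb R\times\RN.$$
Varying $d$ changes the coordinates but not $U$. Writing the integrals \eqref{rho} in the variable $x$, we see by dominated convergence that $\theta$ is continuous in $(s,d)$ on its domain, which is open in $[s_0,\infty)\times\Dc$.

\begin{lemma}[Properties of the initial data]\label{init}
For all $d\in\Dc$, we have $w(s_0)\in\Sc(s_0)$ and
\begin{equation}\label{w0}
w(s_0)=-\tfrac b{s_0}h+O_y(s_0^{-\beta}),\qquad\theta(s_0)=2s_0^{-\beta}d+O(s_0^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $P=1+b|y|^2/s_0$ and $\xi=2s_0^{-\beta}(d_0+d_1\cdot y)/P$. By \eqref{Ta},
$$\frac1{2T}+\frac b{s_0}\Big|y+\frac a{\sqrt T}\Big|^2=P(1-\xi)+\frac{s_0^{1-2\beta}}b|d_1|^2.$$
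Since $\beta>\frac32$, the last term is $O(s_0^{-2})$, and $|\xi|\le Cs_0^{1/2-\beta}\le C/s_0$. So \eqref{data} gives
$$w_i(y,s_0)=-\ln P+\frac{c_i}{s_0}+\xi+O(s_0^{-2}).$$
In particular $w(s_0)=-\frac b{s_0}h+2s_0^{-\beta}(d_0+d_1\cdot y)\one+O_y(s_0^{-2})$, which yields \eqref{w0} and \eqref{S1}.

For $|y|\ge R$ and $s=s_0$, we have $0\le L-s_0\le|y|^{-2}$. Hence $\varphi_i=-\ln P+c_i/s_0+O(s_0^{-2})$ and $|y|^2/P\le Z$. Therefore $|w-\varphi|\le Cs_0^{-\beta}Z\le L^{-\gamma}Z\le B$, which is \eqref{S2}.
\end{proof}

\subsection{Trapping the solution in $\Sc(s)$.}

\begin{proposition}[Reduction to the growing modes]\label{redu}
Let $d\in\Dc$ and $s_1\ge s_0$. Assume that $w$ is defined on $[s_0,s_1]$ and that $|\theta(s)|\le s^{-\beta}$ there. Then:

\noindent$(i)$ $w(s)\in\Sc(s)$ for all $s\in[s_0,s_1]$.

\noindent$(ii)$ If $|\theta(s_1)|=s_1^{-\beta}$, then $\frac d{ds}\big(s^{2\beta}|\theta|^2\big)>0$ at $s=s_1$.
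\end{proposition}

We prove this in Section \ref{s4}.

\begin{proposition}[A trapped solution]\label{trap}
For some $d\in\Dc$, we have $T_{\max}\ge T$ and $w(s)\in\Sc(s)$ for all $s\ge s_0$.
\end{proposition}

\begin{proof}
Suppose that for each $d\in\Dc$ there is a time at which $w$ is defined and $|\theta(s)|\ge s^{-\beta}$. Let $s_*(d)$ be the first such time. Either $s_*=s_0$ and the inequality is strict, or Proposition \ref{redu}$(ii)$ applies at $s_*$. In both cases $|\theta(s)|>s^{-\beta}$ just after $s_*$, while $|\theta(s)|<s^{-\beta}$ before $s_*$. So $s_*$ is continuous on $\Dc$, and so is the map
$$d\mapsto-\theta(s_*)/|\theta(s_*)|.$$
By Brouwer's theorem this map has a fixed point $d$, and necessarily $|d|=1$. But then \eqref{w0} gives $s_*=s_0$ and $\theta(s_0)\cdot d>0$, a contradiction.

Hence, for some $d$, we have $|\theta(s)|<s^{-\beta}$ as long as $w$ is defined, and so $w(s)\in\Sc(s)$. If $T_{\max}<T$, then \eqref{S1} and \eqref{S2} bound $U_i+\ln(1+|x|^2)$ on $\RN\times[0,T_{\max})$, which is impossible.
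\end{proof}

\subsection{End of the proof of Theorem \ref{th2}.}\label{concl}
Take $d$ from Proposition \ref{trap}. In this section the constants may also depend on $p,q,R$ and $s_0$, but not on the data in $\Vc_0$.

\smallskip
\noindent\emph{Parts $(i)$ and $(iii)$.} By \eqref{S1}, $U_i(a,t)+\ln(T-t)\to0$, so both components blow up at $(a,T)$. By \eqref{S2} and \eqref{el},
\begin{equation}\label{global}
\Big|U_i(x,t)+\ln\Big(T-t+\frac{b|x-a|^2}{L(x)}\Big)\Big|\le\frac C{L(x)^\nu}\qquad\text{for }|x-a|\ge R\sqrt{T-t}.
\end{equation}
So $U$ is bounded up to time $T$ on compact subsets of $\RN\setminus\{a\}$, which proves $(i)$. By interior parabolic regularity, all derivatives of $U$ are also bounded on such sets for $t$ near $T$. Thus $U(t)$ has a limit $U^*$ in $C^2_{loc}(\RN\setminus\{a\})$. Letting $t\to T$ in \eqref{global} gives $U_i^*=\ln\big(L/(br^2)\big)+O(L^{-\nu})$. Since $L=2|\ln r|+O(1)$ as $r\to0$, part $(iii)$ follows.

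\smallskip
\noindent\emph{Part $(ii)$.} Write $\Phi_\alpha=(1+b|y|^2/\alpha)^{-1}$, and note that $|\Phi_\alpha-\Phi_{\alpha'}|\le|\ln(\alpha/\alpha')|$. We claim that $|e^{w_i}-\Phi_s|\le Cs^{-\nu}$.
\begin{itemize}
\item[-] If $|y|\le R$, both terms are $1+O(1/s)$.
\item[-] If $R\le|y|\le s$, then $e^{w_i}=\Phi_L(1+O(L^{-\nu}))$ and $|L-s|\le2\ln s$.
\item[-] If $|y|\ge s$, then $e^{w_i}\le C\Phi_L$ and $L\le s+1$, so both terms are $O(1/s)$.
\end{itemize}
This proves the claim. Now $\sigma=|\ln(T-t)|$ satisfies $\ln\frac43\le\sigma\le s\le\sigma+C$, so $|e^{w_i}-\Phi_\sigma|\le C\sigma^{-\nu}$. This is \eqref{profile}, because $e^{w_1}=p(T-t)e^{qu}$ and $e^{w_2}=q(T-t)e^{pv}$.

\smallskip
\noindent\emph{Continuity of $(T,a)$.} Let data in $\Vc_0$ converge to $U(\cdot,0)$. By \eqref{Ta}, their blowup times and points lie in a compact set. Let $(T',a')$ be a limit point. By continuous dependence, $U$ satisfies \eqref{profile} with $(T',a')$ in place of $(T,a)$ for $t<\min(T,T')$. If $T<T'$, this bounds $e^{U_i}$ up to time $T$, which is false. So $T'\le T$, and $U_i(a',t)\to\infty$ as $t\to T'$. By $(i)$, $(T',a')=(T,a)$. \qed

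\section{The finite dimensional reduction.}\label{s4}

It remains to prove Proposition \ref{redu}. In the next two lemmas, $d\in\Dc$ and $w$ is defined on an interval $[s_0,s_2]$.

\subsection{A priori estimate in the outer region.}

\begin{lemma}[Barriers]\label{outer}
If \eqref{S1} holds on $[s_0,s_2]$, then so does \eqref{S2}.
\end{lemma}

\begin{proof}
We use the variables $(x,t)$, in the region $\Omega$ where $|y|\ge R$ and $s_0\le s\le s_2$. Put
$$r=|x-a|,\qquad X=\frac{br^2}L,\qquad F=T-t+X,\qquad U_i^\pm=-\ln F+\frac{c_i}L\pm B.$$
Then $Z=r^2/F$, and \eqref{S2} means that $U_i^-\le U_i\le U_i^+$.

\smallskip
\noindent\emph{Step 1: The differential inequalities.} By \eqref{L}, $r\partial_rL=-2T/(T+r^2)$, so $r|\nabla L|+r^2|\nabla^2L|\le C$. It follows that
$$\Delta X=\frac{2Nb}L+O(L^{-2}),\qquad|\nabla X|\le\frac{Cr}L,\qquad|\Delta L^{-1}|\le\frac C{r^2L^2},\qquad|\Delta B|\le\frac{CB}{r^2}.$$
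For the last bound, note that $B=L^{-\gamma}r^{2\kappa}F^{-\kappa}$, and that each $\psi\in\{L,r,F\}$ satisfies $r|\nabla\psi|+r^2|\nabla^2\psi|\le C\psi$. Since $\partial_tF=-1$, $\partial_tL=0$, $c_j=2Nb\mu_i$ and $Z\ge1$, we obtain
\begin{align*}
F(\partial_t-\mu_i\Delta)U_i^\pm&=1+\mu_i\Delta X-\mu_i\frac{|\nabla X|^2}F-\mu_ic_iF\Delta L^{-1}\pm(\kappa B-\mu_iF\Delta B)\\
&=1+\frac{c_j}L\pm\kappa B+O\Big(\frac Z{L^2}+\frac BZ\Big),\\
Fe^{U_j^\pm}=e^{c_j/L\pm B}&=1+\frac{c_j}L\pm B+O\Big(\frac1{L^2}+B^2\Big).
\end{align*}
By \eqref{el}, $Z/L^2\le s_0^{\gamma-2}B$, $1/Z\le2R^{-2}$ and $B\le Cs_0^{-\nu}$. Therefore
$$\pm\big(\partial_tU_i^\pm-\mu_i\Delta U_i^\pm-e^{U_j^\pm}\big)\ge\frac BF\Big[\kappa-1-C\big(R^{-2}+s_0^{\gamma-2}+s_0^{-\nu}\big)\Big].$$
We fix $R$ so large that the bracket is positive for all $s_0\ge R^2$.

\smallskip
\noindent\emph{Step 2: Comparison.} At $t=0$ we have $U_i^-\le U_i\le U_i^+$ by Lemma \ref{init}. On $|y|=R$ these inequalities are strict, because \eqref{S1}, \eqref{match} and \eqref{el} give
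$$|w-\varphi|\le s^{-\gamma}+CR^6s^{-2}<2s^{-\gamma}\le\tfrac12R^2(s+1)^{-\gamma}\le B.$$
Let $\zeta_i=(U_i-U_i^+)_+$ in $\Omega$, extended by zero to $|y|<R$. This function is bounded, vanishes near $|y|=R$ for $t>0$, and tends to zero almost everywhere as $t\to0$. Moreover $e^{U_j}-e^{U_j^+}\le K\zeta_j$ in $\Omega$, where $K=\max_j\sup_\Omega e^{U_j}<\infty$. By Step 1 and the convexity of the positive part, $(\partial_t-\mu_i\Delta)\zeta_i\le K\zeta_j$ in the sense of distributions in the whole space. Hence
$$\|\zeta_i(t)\|_{L^\infty}\le K\int_0^t\|\zeta_j(t')\|_{L^\infty}\,dt',$$
and $\zeta_1=\zeta_2=0$ by Gronwall's lemma. The same argument applies to $(U_i^--U_i)_+$, with $K=\max_j\sup_\Omega e^{U_j^-}$.
\end{proof}

\subsection{A priori estimate in the inner region.}

\begin{lemma}[Improved expansion]\label{inner}
If $w(s)\in\Sc(s)$ and $|\theta(s)|\le s^{-\beta}$ on $[s_0,s_2]$, then $w=-\frac bsh+O_y(s^{-\beta})$ on $[s_0,s_2]$.
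\end{lemma}

\begin{proof}
Put $Q=\frac12\ell_2(w)$ and $E=Q+\frac bsI=\frac12\ell_2(w+\frac bsh)$. By \eqref{crude} and \eqref{w0},
$$E(s)=O(s^{-\gamma}),\qquad E(s_0)=O(s_0^{-\beta}),\qquad(1-\Pi)w(s_0)=O_y(s_0^{-\beta}).$$
Apply $1-\Pi$ to \eqref{duh}. Since $\Nc=O_y(s^{-2})$, estimate \eqref{gap} gives
$$(1-\Pi)w(s)=O_y\Big(e^{-(s-s_0)/2}s_0^{-\beta}+\int_{s_0}^se^{-(s-s')/2}\frac{ds'}{(s')^2}\Big)=O_y(s^{-\beta}).$$
With the assumption on $\theta$, this becomes
\begin{equation}\label{wQ}
w=h[Q]+O_y(s^{-\beta}).
\end{equation}
Both $w$ and $h[Q]$ are $O_y(1/s)$, so \eqref{crude} and \eqref{wQ} yield $\Nc_i=\frac12h[Q]_j^2+O_y(s^{-1-\beta})$. By \eqref{ode} and \eqref{quad}, $Q'=Q^2/b+O(s^{-1-\beta})$. Since $2\gamma>3>1+\beta$, we deduce that
$$E'+\frac2sE=\frac{E^2}b+O(s^{-1-\beta})=O(s^{-1-\beta}).$$
Multiply by $s^2$ and integrate. As $\beta<2$, we get $s^2|E(s)|\le Cs_0^{2-\beta}+Cs^{2-\beta}$. Thus $E=O(s^{-\beta})$, and the lemma follows from \eqref{wQ}.
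\end{proof}

\subsection{End of the proof of Proposition \ref{redu}.}
For part $(i)$, Lemma \ref{init} allows us to assume that $s_1>s_0$. Since $\Ac h=0$, it follows from \eqref{duh}, \eqref{smooth} and \eqref{w0} that
$$\limsup_{s\to s_0^+}\ \sup_{|y|\le R}\big|w+\tfrac bsh\big|\le C(R)s_0^{-\beta}<s_0^{-\gamma}.$$
So there is a largest $s_2\in(s_0,s_1]$ such that \eqref{S1} holds on $[s_0,s_2]$. By Lemma \ref{outer}, $w(s)\in\Sc(s)$ on this interval. By Lemma \ref{inner},
$$\big|w+\tfrac bsh\big|\le C(R)s^{-\beta}\le\tfrac12s^{-\gamma}\qquad\text{for }|y|\le R,\quad s\in[s_0,s_2].$$
By continuity $s_2=s_1$, which proves $(i)$.

For part $(ii)$, \eqref{ode} and \eqref{crude} give $\theta\cdot\theta'\ge\frac12|\theta|^2-Cs^{-2}|\theta|$. At $s=s_1$ we therefore have
$$\frac d{ds}\big(s^{2\beta}|\theta|^2\big)\ge2s_1^{2\beta}\,\theta\cdot\theta'\ge1-Cs_1^{\beta-2}>0.$$
This proves Proposition \ref{redu}, and with it Theorems \ref{th2} and \ref{th1}. \qed

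\end{document}
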